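\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem*{thmm}{Theorem}
\newtheorem*{reg}{Class $\mathbf{\Omega}^{*}$}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem*{propp}{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}
\title[Polynomially thin Cygan--Kor\'anyi spherical shells]{Gaussian statistics for lattice points in polynomially thin Cygan--Kor\'anyi spherical shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{E}(x;\omega)$ be the number of integer points in the $3$-dimensional Cygan--Kor\'anyi shell with radii $x$ and $x+\omega$, minus its volume. Gath obtained limit laws for $\mathcal{E}(x;\omega)$ when $\omega$ decays more slowly than every power of $x$. We prove a Gaussian law for widths down to $x^{-1/3}$. It holds already on almost every unit interval of radii, and jointly for several widths. The proof replaces the method of moments by a martingale, whose fourth moments are controlled by a power-saving count of near-equal sums of two square roots. We also answer a question of Gath by showing that his limit laws need not be absolutely continuous.
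\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, notation and statement of results}
\subsection{Introduction}
The ball of radius $x$ for the Cygan--Kor\'anyi norm on the first Heisenberg group has volume $\pi^2x^4/2$ and contains
\[
N(x)=\big|\{(a,b,c)\in\Z^3:(a^2+b^2)^2+c^2\le x^4\}\big|
\]
integer points. Put $\mathcal{E}(x)=N(x)-\pi^2x^4/2$. Garg, Nevo and Taylor \cite{GNT} proved that $\mathcal{E}(x)\ll x^2\log x$, and Gath \cite{G1} showed that $\mathcal{E}(x)/x^2$ has a non-Gaussian limiting distribution. Our subject is the error term of a thin shell,
\[
\mathcal{E}(x;\omega)=\mathcal{E}(x+\omega(x))-\mathcal{E}(x),\qquad \omega(x)\to0 .
\]

The model for this problem is Euclidean. Bleher and Lebowitz \cite{BL} predicted Gaussian fluctuations for lattice points in planar annuli of small width and large area. Hughes and Rudnick \cite{HR} proved this for $\Z^2$ when the width decays more slowly than every power of the radius. The same restriction appears in later work on other lattices and on coefficients of $L$-functions \cite{Wi,LY,Le}, and in the closest predecessor of this paper, which we now quote.

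Let $\mathscr{M}_j=X^{-1}\int_X^{2X}(\omega\log\omega)^j\,dx$. Gath's class $\mathbf{\Omega}$ consists of the positive $C^2$ functions $\omega\to0$ with the following properties.
\begin{itemize}
\item Eventually $|\omega'|<\frac12$. On $[X,2X]$ the function $\omega'$ has $O(X^{1/2}/\max\omega)$ zeros, and $\omega''$ has $O(X^{1-c})$ zeros for some $c>0$.
\item $\mathscr{M}_2\gg_\delta X^{-\delta}$ for every $\delta>0$.
\item For even $j$ the limits $\mathfrak{m}_j=\frac{j!}{2^{j/2}(j/2)!}\lim\mathscr{M}_j/\mathscr{M}_2^{j/2}$ exist, and $\sum\mathfrak{m}_j^{-1/j}=\infty$.
\end{itemize}

\begin{thmm}[\cite{G2}]
Let $\omega\in\mathbf{\Omega}$ and let $x$ be uniform on $[X,2X]$. Then $\mathcal{E}(x;\omega)/x^2$, divided by its root mean square, has a limiting distribution $\mu_\omega$. It is the unique measure with even moments $\mathfrak{m}_j$ and vanishing odd moments, and it is Gaussian if $\omega$ is slowly varying.
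\end{thmm}

The restriction comes from the method of moments. A shell of width $\omega$ involves the frequencies $\sqrt m$ with $m\le Y=\omega^{-2}$. For even $j$ the inequality $|\pm\sqrt{m_1}\pm\dots\pm\sqrt{m_j}|\le1/X$ has $\gg Y^{j-1/2}/X$ solutions. If $Y$ is any fixed power of $X$ and $j$ is large, these swamp the $O(Y^{j/2})$ diagonal solutions that produce the Gaussian moments. We shall reach polynomial widths by an argument that needs no moment beyond the fourth.

\subsection{Shells of polynomially small width}
The width may depend on $X$ as well as on $x$.

\begin{reg}
A family of functions $\omega=\omega_X:[X,2X]\to(0,1)$ belongs to $\mathbf{\Omega}^{*}$ if:
\begin{itemize}
\item[\textbf{(1)}] $|\omega(x)-\omega(x')|\le\frac12|x-x'|$;
\item[\textbf{(2)}] $\log(1/\omega(x))\sim L$ uniformly in $x$, for some $L=L(X)\to\infty$, called the depth of $\omega$;
\item[\textbf{(3)}] $L\le(\frac13+o(1))\log X$.
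\end{itemize}
\end{reg}

\noindent This class contains the slowly varying members of $\mathbf{\Omega}$, the powers $x^{-\theta}$ with $0<\theta\le\frac13$, and all constant widths $X^{-1/3}\le\omega=o(1)$. We normalize by setting
\[
\mathcal{Z}(x;\omega)=\frac{\mathcal{E}(x;\omega)}{\sqrt{32}\,x^2\,\omega(x)\log(1/\omega(x))}\,,
\]
and we write $\gamma$ for the standard Gaussian measure.

\subsection{Statement of the main results}
\begin{thm}[Main Theorem]
Let $\omega\in\mathbf{\Omega}^{*}$. For every bounded continuous $\mathcal{F}$,
\begin{equation}\label{main}
\lim_{X\to\infty}\frac1X\int_X^{2X}\mathcal{F}\big(\mathcal{Z}(x;\omega)\big)\,dx=\int\mathcal{F}\,d\gamma .
\end{equation}
In addition:
\begin{itemize}
\item[\textbf{(A)}] $\int_y^{y+1}\mathcal{F}(\mathcal{Z}(x;\omega))\,dx=\int\mathcal{F}\,d\gamma+o(1)$ for all $y\in[X,2X-1]$ outside a set of measure $o(X)$.
\item[\textbf{(B)}] \eqref{main} also holds for continuous $\mathcal{F}$ of at most quadratic growth.
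\item[\textbf{(C)}] Let $\omega_1,\dots,\omega_k\in\mathbf{\Omega}^{*}$ have depths with $L_i/L_k\to\theta_i$, where $0<\theta_1<\dots<\theta_k=1$. Then $(\mathcal{Z}(x;\omega_i))_{i\le k}$ converges in distribution to the centred Gaussian vector with covariances $\theta_i/\theta_j$ for $i\le j$.
\end{itemize}
\end{thm}

\begin{cor}
For $0<\theta\le\frac13$ and $t\in\R$,
\[
\lim_{X\to\infty}\frac1X\,\mathrm{meas}\Big\{X<x<2X:\frac{\mathcal{E}(x;x^{-\theta})}{\sqrt{32}\,\theta\,x^{2-\theta}\log x}<t\Big\}=\frac1{\sqrt{2\pi}}\int_{-\infty}^te^{-v^2/2}\,dv .
\]
\end{cor}

\begin{rem}
The exponent $\frac13$ is where non-diagonal solutions begin to dominate already for $j=4$. We do not treat thinner shells, and unlike \cite{G2} we do not obtain all moments. Nor does the method settle the Euclidean problem. It uses the fact that the variance of a Cygan--Kor\'anyi shell is spread over many dyadic ranges of frequencies.
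\end{rem}

Gath \cite[Remark 4]{G2} asked whether $\mu_\omega$ is always absolutely continuous. The answer is no.

\begin{thm}
For $\omega\in\mathbf{\Omega}$, the measure $\mu_\omega$ is the law of $\xi Z$, where $Z$ is standard Gaussian and $\xi\ge0$ is independent of $Z$. In particular it is absolutely continuous on $\R\setminus\{0\}$. There exists $\omega\in\mathbf{\Omega}$ with $\mu_\omega(\{0\})=\frac12$.
\end{thm}

\subsubsection*{\textbf{Proof outline.}}
In \S2.1 we replace $\mathcal{E}(x)/x^2$ by a trigonometric sum $f$. The difference quotients of $f$ over dyadic intervals form a martingale, a classical device in the study of Zygmund functions \cite{AP}. (Martingales were used for a different lattice point problem by Levin \cite{Lv}.) In \S2.3 we check the hypotheses of McLeish's central limit theorem by computing fourth moments, and in \S3 we deduce the theorems.

The counting bound of Robert and Sargos \cite{RS} loses a factor $Y^\delta$, which is more than we can afford. In \S2.2 we therefore save a power on the non-diagonal solutions. We attach a lattice to each small patch of the relevant surface, as in Elkies \cite{El}, and apply the determinant method \cite{HB}. Patches with many solutions come from rational quadrics or rational lines, much as in \cite{EMM}. We show that both are rare by the linearization technique of Dani and Margulis \cite{DM}.

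\subsubsection*{\textbf{Notation and conventions.}}
We write $e(t)=e^{2\pi it}$ and $r_2(m)=|\{(a,b)\in\Z^2:a^2+b^2=m\}|$. We use $r_2(m)\ll m^\delta$ and Ramanujan's formula
\begin{equation}\label{ram}
\sum_{m\le Y}r_2^2(m)=4Y\log Y+O(Y).
\end{equation}
The letter $\delta$ denotes an arbitrarily small positive number, on which implied constants may depend. The letter $\alpha$ denotes a positive absolute constant that may change from line to line. For a set, $|\cdot|$ is its cardinality or its measure.

\section{Second and fourth moment estimates}
\subsection{Reduction to a trigonometric sum}
Let
\[
f(x)=-\frac{\sqrt2}{\pi}\sum_{1\le m\le X^2}\frac{r_2(m)}{m}\cos(2\pi\sqrt m\,x).
\]

\begin{prop}\label{P1}
For $\omega\in\mathbf{\Omega}^{*}$,
\[
\frac1X\int_X^{2X}\big|x^{-2}\mathcal{E}(x;\omega)-f(x+\omega(x))+f(x)\big|^2dx\ll X^{-2+\delta}.
\]
\end{prop}

The proof follows \cite[\S2]{G2} and starts from a Vorono\"i-type formula.

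\begin{propp}[{\cite[Proposition 1]{G1}}]
Let $\psi(t)=t-[t]-\frac12$ and $\Xi(x)=\sum_{m\le x^2}r_2(m)\psi(\sqrt{x^4-m^2})$. For $x\asymp X$,
\[
\mathcal{E}(x)/x^2=f(x)-2x^{-2}\Xi(x)+O(X^{-1+\delta}).
\]
\end{propp}

\begin{proof}[Proof of Proposition \ref{P1}]
Vaaler's approximation to $\psi$ gives
\[
\Xi(x)\ll X+\sum_{1\le h\le X}\frac{|W_h(x^4)|}{h},\qquad W_h(v)=\sum_{m^2\le v}r_2(m)\,e\big(h\sqrt{v-m^2}\big).
\]
For $m\ne l$ and $v\asymp X^4$, the function $\sqrt{v-m^2}-\sqrt{v-l^2}$ has a monotone derivative of size $\gg|m^2-l^2|X^{-6}$. By the first derivative test,
\[
X^{-4}\int_{X^4}^{81X^4}|W_h(v)|^2dv\ll X^{2+\delta}\Big(1+\sum_{m<l\le9X^2}\frac1{l^2-m^2}\Big)\ll X^{2+2\delta}.
\]
Hence $\mathcal{E}(x)/x^2-f(x)$ has mean square $O(X^{-2+\delta})$ on $[X,3X]$. By condition (1), this bound survives the substitution $x\mapsto x+\omega(x)$. Finally, replacing $x^{-2}$ by $(x+\omega)^{-2}$ in front of $\mathcal{E}(x+\omega)$ costs $O(X^{-1}\log X)$.
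\end{proof}

\subsection{Near-equal sums of two square roots}
Put $\phi(\m)=\sqrt{m_1}+\sqrt{m_2}-\sqrt{m_3}-\sqrt{m_4}$. Call $\m$ \emph{diagonal} if $\{m_1,m_2\}=\{m_3,m_4\}$.

\begin{prop}\label{P2}
Fix $C\ge2$ and $0<\epsilon<\frac12$. There is $c>0$ such that the number of non-diagonal $\m\in\Z^4\cap[Y,CY]^4$ with $|\phi(\m)|\le Y^{-3/2-\epsilon}$ is $O_{C,\epsilon}(Y^{2-c})$.
\end{prop}

We write $\lambda_1\le\lambda_2\le\cdots$ for the successive minima of a lattice. Every lattice has a \emph{reduced basis} $(b_i)$, meaning that $|b_i|\asymp\lambda_i$ and $|\sum t_ib_i|\asymp\sum|t_i||b_i|$ for real $t_i$. We shall use the following known results.

\begin{itemize}
\item[\textbf{(RS)}] \cite[Theorem 2]{RS} For fixed $C$, the number of $\m\in\Z^4\cap[Y,CY]^4$ with $|\phi(\m)|\le\tau$ is $\ll Y^\delta(Y^2+\tau Y^{7/2})$. This is stated there for a dyadic range. The count is comparable to a fourth moment of $\sum e(t\sqrt m)$, so Minkowski's inequality gives it for every $C$.
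\item[\textbf{(HB)}] \cite[Theorem 3, Corollary 1]{HB} An irreducible projective plane curve over $\overline{\mathbb Q}$ of degree $2$, $3$ or $4$ has $O((B_1B_2B_3)^{1/3+\delta})$ primitive integer points with $|n_i|\le B_i$. This is uniform in the curve and in $B_i\ge1$.
\item[\textbf{(KM)}] \cite[Theorem 5.2]{KM} Let $B\subset\R^2$ be a disc, and let $g:81B\to GL_4(\R)$ have polynomial entries of bounded degree. Suppose that $\lambda_1(g_z\Z^4)\ge\lambda$ for some $z\in B$, where $\lambda\le1$. Then $|\{z\in B:\lambda_1(g_z\Z^4)<\rho\lambda^4\}|\ll\rho^\alpha|B|$.
\item[\textbf{(R)}] (Remez inequality) If $F$ is a polynomial of bounded degree on a convex body $V$ of bounded dimension, then $|F|\le\rho\sup_V|F|$ on a subset of $V$ of measure $\ll\rho^\alpha|V|$.
\item[\textbf{(D)}] \cite{Da} Let a set be cut out of a box with sides $B_i\ge1$ by boundedly many polynomial inequalities of bounded degree. The number of its integer points is its volume plus $O(\prod B_i/\min B_i)$.
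\end{itemize}

\subsubsection*{The lattice of a patch}
It suffices to count primitive solutions in Proposition \ref{P2}. Indeed, a solution with greatest common divisor $d$ is $d$ times a primitive solution for $Y/d$, and $\sum d^{c-2}$ converges for $c<1$. Let $Y$ be large and put
\[
\eta=Y^{-\epsilon},\qquad K=Y^\kappa,\qquad r=K/Y .
\]
Here $\kappa$ is a sufficiently small multiple of $\epsilon$. All exponents written $O(1)$ below are absolute, so $\eta^\alpha K^{O(1)}$ is a negative power of $Y$. Also $r\le\eta$.

For a solution $\m$, the point $z(\m)=(\sqrt{m_1/m_4},\sqrt{m_2/m_4})$ lies in a fixed compact subset of $\mathcal{O}=\{a>0,\ b>0,\ a+b>1\}$. We may therefore confine it to a fixed axis-parallel square $U$ whose concentric dilate $200U$ has closure in $\mathcal{O}$. For $z\in U$, let $\mathcal{S}(z)$ be the set of primitive non-diagonal solutions with $|z(\m)-z|\le r$. The number to be bounded is
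\begin{equation}\label{avg}
\ll r^{-2}\int_U|\mathcal{S}(z)|\,dz .
\end{equation}

For $z=(a,b)$ put $s=a+b-1$ and $\mathbf{P}(z)=(a^2,b^2,s^2,1)$, so that $\phi(\mathbf{P}(z))=0$. Define a linear map $g_z$ with values $\mathbf{x}=(x_0,x_1,x_2,x_3)$ by
\[
g_z\m=\Big(rm_4,\ m_1-a^2m_4,\ m_2-b^2m_4,\ \frac{abs}{r}\Big(\frac{m_1}a+\frac{m_2}b-\frac{m_3}s-m_4\Big)\Big).
\]
Its entries are polynomials in $z$, we have $|\det g_z|=ab$, and
\begin{equation}\label{inv}
g_z^{-1}\mathbf{x}=\frac{x_0}{r}\,\mathbf{P}(z)+\Big(x_1,\ x_2,\ s\Big(\frac{x_1}a+\frac{x_2}b\Big)-\frac{rx_3}{ab},\ 0\Big).
\end{equation}
The last coordinate of $g_z$ vanishes on the tangent hyperplane of the cone $\phi=0$ at $\mathbf{P}(z)$. It follows that
\begin{equation}\label{dist}
\|g_{z'}g_z^{-1}\|\ll1\qquad\text{whenever }|z-z'|\ll r.
\end{equation}
Let
\[
Q_z(\mathbf{x})=x_0x_3-\frac{abs}4\Big(\frac{x_1^2}{a^3}+\frac{x_2^2}{b^3}\Big)+\frac{ab}4\Big(\frac{x_1}a+\frac{x_2}b\Big)^2 .
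\]
As a form in $x_1/a$ and $x_2/b$, the binary part has determinant $-abs/16$. Thus $Q_z$ stays in a compact set of nonsingular forms. By \eqref{inv} and Taylor's formula,
\begin{equation}\label{tay}
2abs\,\phi\big(g_z^{-1}(r\mathbf{x})\big)=r^2Q_z(\mathbf{x})+O(r^3)\qquad(x_0=1,\ |\mathbf{x}|\ll1).
\end{equation}
If $\m\in\mathcal{S}(z)$, then $\m/m_4=\mathbf{P}(z(\m))+(0,0,O(\eta Y^{-2}),0)$. So \eqref{dist} and \eqref{tay} give, for a constant $C_0\geq1$,
\begin{equation}\label{null}
|g_z\m|\le C_0K,\qquad Q_z(g_z\m)\ll\eta+Y^2r^3\ll\eta .
\end{equation}

Let $\Lambda_z=g_z\Z^4$, and let $T(z)$ be the number of its points of length at most $K$. Then $T(z)\asymp\prod(1+K/\lambda_i)\gg K^4$, and every ball of radius $O(K)$ contains $O(T(z))$ points of $\Lambda_z$.

\begin{lemma}\label{LT}
$\int_{3U}T(z)\,dz\ll K^4Y^\delta$.
\end{lemma}

\begin{proof}
Suppose $|g_z\m|\le K$. By \eqref{inv}, $|m_4|\le Y$ and $\m=m_4\mathbf{P}(z)+O(K)$. The vectors with $m_4\ll K$ number $O(K^4)$ in all.

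Otherwise, changing sign if necessary, all $m_i\asymp Y'$ for a dyadic $Y'\le Y$ that is large compared with $K$. Such an $\m$ confines $z$ to a disc of radius $O(K/Y')$. Taylor's formula and \eqref{inv} give $\phi(\m)\ll K^2Y'^{-3/2}$. By (RS) there are $O(K^2Y'^{2+\delta})$ such $\m$. Now sum over $Y'$.
\end{proof}

We next define the two obstructions to a good bound for $|\mathcal{S}(z)|$. Quadratic forms are regarded as vectors in $\R^{10}$.

Call $z\in U$ \emph{exceptional} if $\lambda_1(\Lambda_z)>K^{-3}$ and there is a nonzero integral quadratic form $G$ such that $G_z=G\circ g_z^{-1}$ satisfies
\[
|G_z|\le K^{C_1},\qquad|G_z\wedge Q_z|\le\eta^{1/2}.
\]
Here $C_1$ is a large absolute constant.

By a \emph{plane} we mean a primitive rank two sublattice $\Delta\subset\Z^4$. Let $d_\Delta(z)$ be the covolume of $g_z\Delta$. We say that $\Delta$ is \emph{$R$-prominent} at $z$ if $g_z\Delta$ contains two independent vectors of length at most $R$, and every point of $\Lambda_z\setminus g_z\Delta$ has distance at least $1/R$ from its span. We say that $\Delta$ is \emph{special} at $z\in U$ if it is $K^{12}$-prominent, it meets $\mathcal{S}(z)$, and $|Q_z|\le\eta^{1/3}$ on the unit vectors in the span of $g_z\Delta$.

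\begin{lemma}\label{Lloc}
For $z\in U$,
\[
|\mathcal{S}(z)|\ll K^{-5/2}T(z)+K^{16}\mathbf{1}_{z\ \mathrm{exceptional}}+\sum_{\Delta\ \mathrm{special\ at}\ z}\frac{K^2}{d_\Delta(z)} .
\]
\end{lemma}

\begin{proof}
Write $\mathcal{S}=g_z\mathcal{S}(z)$. No two of its points are proportional. Fix a reduced basis of $\Lambda_z$. For each special plane found below, $g_z\Delta$ has two independent vectors of length $O(K)$, and so it contains $O(K^2/d_\Delta(z))$ points of $\mathcal{S}$.

\smallskip
\noindent\textbf{Case (I):} $\lambda_1>K^{-3}$. Then $\lambda_4\ll K^9$ and $T(z)\ll K^{16}$. In the reduced basis, the points of $\mathcal{S}$ have integer coordinates $O(K^4)$.

Let $\mathcal{L}$ be the space of quadratic forms vanishing on $\mathcal{S}$. In this basis it is defined by linear equations with integer coefficients $K^{O(1)}$. By \eqref{null}, $Q_z$ satisfies these equations up to $O(\eta)$. Cramer's rule, applied to a maximal independent set of them, yields $Q'\in\mathcal{L}$ with $|Q'-Q_z|\ll\eta K^{O(1)}$. This form is nonsingular, and we may take it rational in the basis.

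If $\dim\mathcal{L}=1$, then $\mathcal{L}$ is spanned by a form with integer coefficients $K^{O(1)}$ in the basis. So $z$ is exceptional, and $|\mathcal{S}|\ll K^{16}$.

If $\dim\mathcal{L}\ge2$, then $\mathcal{S}$ lies on the intersection of $Q'=0$ with another rational quadric. This is a curve in $\mathbb{P}^3$ of degree at most $4$. Consider a component that is not a line. Project it from a coordinate point, chosen outside its plane if it is planar. The image is irreducible of degree $2$, $3$ or $4$, and the fibres are bounded. By (HB), the component contains $O(T(z)^{1/3+\delta})$ points of $\mathcal{S}$. This is $O(K^{-5/2}T(z))$ because $T(z)\gg K^4$.

A line component containing two points of $\mathcal{S}$ defines a plane $\Delta$ with $d_\Delta(z)\ll K^2$, and $Q'$ vanishes on $g_z\Delta$. Rank three sublattices of $\Lambda_z$ have covolume $\gg K^{-9}$. So the other lattice points have distance $\gg K^{-11}$ from the span of $g_z\Delta$, and $\Delta$ is special.

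\smallskip
\noindent\textbf{Case (II):} $\lambda_1\le K^{-3}$. Let $W$ be the span of those $b_i$ with $\lambda_i\le K^{-3}$. Lattice points outside $W$ have distance $\gg K^{-3}$ from $W$. For each coset $\mathbf{x}+W$ meeting $\mathcal{S}$, with $\mathbf{x}\perp W$, let $B$ be the ball in the coset with centre $\mathbf{x}$ and radius $C_0K$. These balls cover $\mathcal{S}$, and $\sum_B|\Lambda_z\cap B|\ll T(z)$.

Suppose that $\sup_B|Q_z|\ge\eta^{1/2}$. In lattice coordinates, $B$ is comparable to a box with all sides $\gg K^4$. So \eqref{null}, (R) and (D) give $|\mathcal{S}\cap B|\ll(\eta^\alpha+K^{-4})|\Lambda_z\cap B|$. These balls contribute $O(K^{-4}T(z))$.

Otherwise $|Q_z|\le\eta^{1/2}$ on $B$. Since $\mathbf{x}=0$ or $|\mathbf{x}|\gg K^{-3}$, we get $Q_z\ll K^6\eta^{1/2}$ on the unit vectors of $V=\R\mathbf{x}+W$. A nonsingular quaternary form vanishes on no $3$-dimensional subspace, so $\dim V\le2$ by compactness.

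If $\dim V=1$, then $V=W$, which contains at most one point of $\mathcal{S}$. If $\dim V=2$, then $V\cap\Lambda_z=g_z\Delta$ has two independent vectors of length $O(K)$. The other lattice points have distance $\gg K^{-7}$ from $V$. This is clear if $V=W$. If $V\ne W$, it holds because $|\mathbf{x}|\ll K$, while rank two sublattices of the projection of $\Lambda_z$ to $W^\perp$ have covolume $\gg K^{-6}$. Thus $\Delta$ is special.
\end{proof}

\begin{lemma}\label{Lexc}
The exceptional points have measure $\ll\eta^\alpha K^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\mathcal{B}_G\neq\emptyset$ be the set of points made exceptional by a given $G$. Since $|\det g_z|\asymp1$, we have $|\det G_z|\le K^{O(1)}$ throughout $U$. The vector $F(z)=(ab)^4\,G_z\wedge Q_z$ is a polynomial in $z$ of bounded degree. Consider the maximal dyadic subsquares $V$ of $U$ on which $|F|\le1$, and keep those that meet $\mathcal{B}_G$. They cover $\mathcal{B}_G$.

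On such a square $G_z=\beta Q_z+O(1)$ for a scalar $\beta=\beta(z)$. Taking determinants gives $|\beta|\le K^{O(1)}$, and so
\begin{equation}\label{Gsmall}
|G_z|\le K^{O(1)}\qquad(z\in V).
\end{equation}

We claim that $V\ne U$. Otherwise the integer polynomial $G(\mathbf{P}(z))=r^2G_z(1,0,0,0)$, of degree at most $4$, is $o(1)$ on $U$ and hence zero. Then the quartic form $G(y_1^2,\dots,y_4^2)$ vanishes on one of the hyperplanes $y_1\pm y_2\pm y_3\pm y_4=0$. By symmetry it vanishes on all eight, which forces $G=0$.

Therefore $V$ has a parent on which $\sup|F|>1$, and (R) gives $|\mathcal{B}_G\cap V|\ll\eta^\alpha|V|$. Since $V$ contains an exceptional point, (KM) shows that $\lambda_1(\Lambda_z)\ge K^{-13}$ on at least half of $V$. At a point with $\lambda_1(\Lambda_z)\ge K^{-13}$, only $K^{O(1)}$ integral forms satisfy \eqref{Gsmall}, as one sees in a reduced basis. Hence $\sum_G\sum_V|V|\le K^{O(1)}$, and the lemma follows.
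\end{proof}

To treat the special planes we need a version of (R) along straight lines. Let $\p(t)=\p+t\vv$, with $p_4=1$, $v_4=0$ and $|\vv|=1$. Let $I$ be an interval on which the $p_i(t)$ stay in a fixed compact subset of $(0,\infty)$.

\begin{lemma}\label{Lgood}
Let $F\not\equiv0$ be a polynomial of bounded degree in the $p_i(t)^{\pm1/2}$, with real or vector coefficients. Then
\[
\big|\{t\in I:|F(t)|\le\rho\sup\nolimits_I|F|\}\big|\ll\rho^\alpha|I|,\qquad\sup\nolimits_I|F'|\ll|I|^{-1}\sup\nolimits_I|F| .
\]
\end{lemma}

\begin{proof}
We may assume that $F$ is scalar. The vector of all monomials in question and its $t$-derivatives have entries in the Noetherian ring $\R[v_i,p_i^{\pm1/2}]$. So for an absolute $k$, the $k$th derivative of this vector is a combination of the lower ones over that ring. Hence $F$ satisfies a linear differential equation of order $k$ with bounded coefficients. This remains true after rescaling $I$ to $[0,1]$.

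By Gronwall's inequality we may normalize so that $\max_{j<k}|F^{(j)}(t)|\asymp1$ for all $t$. Then $[0,1]$ splits into $O(1)$ intervals, on each of which some fixed derivative of order less than $k$ is $\gg1$ in modulus. The standard sublevel estimate gives $|\{|F|\le\rho\}|\ll\rho^{1/k}$. In particular $\sup|F|\asymp1$, and both claims follow.
\end{proof}

\begin{lemma}\label{Lsp}
Let $U_\Delta$ be the set of $z\in U$ at which $\Delta$ is special. Then
\[
\sum_\Delta\int_{U_\Delta}\frac{dz}{d_\Delta(z)}\ll\eta^\alpha K^{O(1)}Y^\delta .
\]
\end{lemma}

\begin{proof}
We show that each plane is prominent on a much larger set than that on which it is special. Fix $\Delta$ with $U_\Delta\neq\emptyset$. Parametrize the line $p_4=1$ in its span as $\p(t)$, as above, and put
\[
z(t)=\big(\sqrt{p_1(t)},\sqrt{p_2(t)}\big),\qquad\vartheta(t)=\phi(\p(t)).
\]
Let $I$ be the interval on which $z(t)\in2U$ and $\frac12\inf_{2U}s^2\le p_3(t)\le2\sup_{2U}s^2$. Since $\Delta$ meets some $\mathcal{S}(z)$, we have $|I|\gg1$.

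\smallskip
\noindent\textbf{(i)} \emph{The line is very close to the surface near each $z\in U_\Delta$.} In the coordinates $\mathbf{x}=r^{-1}g_z\p$, the line lies in $x_0=1$ and passes through a bounded point, which comes from $\mathcal{S}(z)$. On the unit segment centred there, $Q_z\ll\eta^{1/3}$. Thus $x_3$ agrees there with a quadratic form in $x_1,x_2$ up to $o(1)$, and the projection of the segment to $(x_1,x_2)$ has length $\gg1$. By \eqref{inv}, $|(v_1,v_2)|\asymp1$, so $t\mapsto z(t)$ is bi-Lipschitz on $I$. By \eqref{tay}, there is an interval $I_z\subset I$ of length $\asymp r$ on which
\begin{equation}\label{Iz}
z(t)=z+O(r),\qquad\vartheta(t)\ll\eta^{1/3}r^2 .
\end{equation}

\smallskip
\noindent\textbf{(ii)} \emph{We have $\sup_I|\vartheta|>r^2$.} Suppose not. By Lemma \ref{Lgood}, $\vartheta^{(j)}\ll r^2$ on $I$ for $j\le3$. Evaluate at the point $\p=\m/m_4$, where $\m\in\Delta\cap\mathcal{S}(z)$. Put $\beta_i=v_i/p_i$ and $y_i=\pm\sqrt{p_i}$, with the signs appearing in $\phi$. Then $\vartheta^{(j)}$ is a nonzero constant times $\sum_{i\le4}y_i\beta_i^j$. Hence $\sum y_iH(\beta_i)\ll r^2$ for every polynomial $H$ of degree at most $3$ with bounded coefficients.

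In particular $\prod_{j\ne i}|\beta_i-\beta_j|\ll r^2$ for each $i$. Since $\beta_4=0$ and $\max|\beta_i|\gg1$, the $\beta_i$ form two pairs at mutual distance $\gg1$, each of diameter $O(r^2)$. Taking $H$ linear and vanishing at a point of one pair, we get $y_i+y_j\ll r^2$ for the other pair $\{i,j\}$. So in each pair the signs are opposite and $m_i-m_j\ll Yr^2=o(1)$. Thus $\m$ is diagonal, a contradiction.

\smallskip
\noindent\textbf{(iii)} \emph{The size of $U_\Delta$.} Let $I'$ run over those components of $\{t\in I:|\vartheta(t)|\le r^2\}$ that contain some $I_z$. Let $\ell$ be their total length. By (ii), $\sup_{I'}|\vartheta|=r^2$. By Lemma \ref{Lgood} and \eqref{Iz}, all the $I_z$ lie in a set of measure $O(\eta^\alpha\ell)$. Fubini's theorem then gives
\begin{equation}\label{small}
|U_\Delta|\ll\eta^\alpha r\ell .
\end{equation}
Since $|I'|\gg r$, Lemma \ref{Lgood} also gives $\vartheta'\ll r$ on $I'$. Consequently, for $t\in I'$,
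\[
g_{z(t)}\p(t)=(r,0,0,O(r)),\qquad g_{z(t)}\vv=(0,v_1,v_2,O(1)).
\]
The wedge product of these vectors has length $\asymp r$, and $\p(t)\wedge\vv$ does not depend on $t$. By \eqref{dist}, there is therefore a number $d$, depending only on $\Delta$, such that $d_\Delta\asymp d$ within distance $O(r)$ of the arcs $z(I')$.

\smallskip
\noindent\textbf{(iv)} \emph{Prominence persists along $I'$.} Consider the planar lattice $g_{z(t)}\Delta$, and the projection of $\Lambda_{z(t)}$ to the orthogonal complement of its span. On $I'$ their covolumes are $\asymp d$ and $\asymp1/d$. Let $w$ be the wedge product of a basis of $\Delta$. The length of the element represented by a fixed $\mathbf{n}\in\Z^4$ is $|g_{z(t)}\mathbf{n}|$ in the first lattice and $\asymp d^{-1}|g_{z(t)}(\mathbf{n}\wedge w)|$ in the second. So Lemma \ref{Lgood} applies to these lengths.

Suppose that one of the two lattices has first minimum $\lambda$ at $t_0\in I'$. Its covolume is then $\gg\lambda^2$ on $I'$. Hence, for a small constant $c_0$, at each $t$ at most one primitive element up to sign is shorter than $c_0\lambda$. The maximal subintervals of $I'$ on which a given primitive element is this short are therefore disjoint. None contains $t_0$, so on each the supremum of the length is $c_0\lambda$. Applying Lemma \ref{Lgood} to each subinterval, we find that the first minimum is $\gg\lambda$ on nine tenths of $I'$.

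Apply this to both lattices with $t_0\in I_z\subset I'$, and recall that $\lambda_1\lambda_2$ is comparable to the covolume. Thus $\Delta$ is $O(K^{12})$-prominent at $z(t)$ for at least half of the $t\in I'$. Let $U'_\Delta\subset3U$ be the $r$-neighbourhood of all these points $z(t)$. On $U'_\Delta$ the plane is $K^{13}$-prominent, and $|U'_\Delta|\gg r\ell$. By \eqref{small},
\begin{equation}\label{amp}
\int_{U_\Delta}\frac{dz}{d_\Delta(z)}\ll\eta^\alpha\int_{U'_\Delta}\frac{dz}{d_\Delta(z)} .
\end{equation}

\smallskip
\noindent\textbf{(v)} \emph{Summation over $\Delta$.} If $\Delta$ is $K^{13}$-prominent at $z$, then $g_z\Delta$ contains every reduced basis vector of $\Lambda_z$ shorter than $K^{-13}$. It is therefore determined by the remaining coordinates of its two short vectors, and these are $O(K^{26})$. So at most $K^{O(1)}$ planes are $K^{13}$-prominent at $z$. For each of them $1/d_\Delta(z)\ll T(z)$, by counting the points of $g_z\Delta$ of length at most $K$. Sum \eqref{amp} over $\Delta$ and apply Lemma \ref{LT}.
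\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
By Lemmas \ref{LT}, \ref{Lloc}, \ref{Lexc} and \ref{Lsp}, the quantity \eqref{avg} is
\[
\ll r^{-2}\big(K^{3/2}+\eta^\alpha K^{O(1)}\big)Y^\delta\ll Y^{2-\kappa/2+\delta}.\qedhere
\]
\end{proof}

\subsection{Moment estimates for a dyadic martingale}
Let $y$ and $u$ be independent and uniform on $[X,2X-1]$ and $[0,1)$, and put $x=y+u$. For $n\ge0$ define
\[
M_n=2^n\big(f(y+(k+1)2^{-n})-f(y+k2^{-n})\big),\qquad k=[2^nu].
\]
This is the conditional expectation of $f'(x)$ given $y$ and $[2^nu]$. So $(M_n)$ is a martingale. Its increment $D_n=M_n-M_{n-1}$ is $\pm2^{n-1}$ times a second difference of $f$ with step $2^{-n}$. Hence, for fixed $u$,
\begin{equation}\label{Dn}
D_n=2\,\mathrm{Re}\sum_{m\le X^2}c_{n,m}\,e(\sqrt m\,y),\qquad|c_{n,m}|=\frac{\sqrt2}{\pi}\,\frac{r_2(m)}m\,2^n\sin^2\Big(\frac{\pi\sqrt m}{2^n}\Big).
\end{equation}

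Fix a Schwartz function $\Phi\ge0$ with $\Phi\ge2$ on $[1,2]$ and $\widehat\Phi$ supported in $[-1,1]$. Let $\E^*$ be the expectation $\E$ with the law of $y$ replaced by $X^{-1}\Phi(y/X)\,dy$. Then $\E\le\E^*$ on non-negative functions. For any real frequencies $\nu_j$,
\begin{equation}\label{mv}
\E^*\Big|\sum_jc_j\,e(\nu_jy)\Big|^2\ll\sum_{|\nu_j-\nu_k|\le1/X}|c_jc_k| .
\end{equation}
The numbers $\sqrt m$ with $m\le X^2$ are $1/(2X)$-separated, so for them the right side is $O(\sum|c_j|^2)$. With \eqref{ram} this gives
\begin{equation}\label{L2}
\E M_0^2\ll1,\qquad\E D_n^2\ll n .
\end{equation}

\begin{lemma}\label{Lmax}
For $n\ge1$ let
\[
E_n=\sup_{2^{-n}\le h\le2^{1-n}}\Big|\frac{f(x+h)-f(x)}h-M_n\Big| .
\]
Then $\E E_n^2\ll n$.
\end{lemma}

\begin{proof}
Let $f_k$ be the part of $f$ with $4^k\le m<4^{k+1}$. By \eqref{mv} and \eqref{ram}, we have $\|f_k^{(j)}(x+v)\|_2\ll2^{k(j-1)}\sqrt{k+1}$ for $j\le2$ and every $v$. In what follows $v$ ranges over $|v|\le2^{1-n}$.

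For $k\le n$, the contribution of $f_k$ to $E_n$ is at most $\int|f_k''(x+v)|\,dv$. This has norm $\ll2^{k-n}\sqrt{k+1}$. For $k>n$, the square of the contribution is
\[
\ll4^n\sup_v f_k(x+v)^2\le4^n\Big(f_k(x)^2+2\int|f_kf_k'|(x+v)\,dv\Big),
\]
which has mean $\ll2^{n-k}k$. Sum the norms over $k$.
\end{proof}

\begin{prop}\label{P3}
Let $J=J(X)\to\infty$ with $2^J\le X^{1/3+o(1)}$. Then
\[
\E\max_{n\le J}D_n^2=o(J^2),\qquad\E\Big|\sum_{n\le J}D_n^2-32(J\log2)^2\Big|=o(J^2).
\]
\end{prop}

\begin{proof}
Fix $0<\epsilon<\frac12$ and $A\ge2$. By \eqref{L2}, we may restrict to $\epsilon J\le n\le(1-\epsilon)J$ at a cost of $O(\epsilon J^2)$. Let $Z_n$ be the part of the sum in \eqref{Dn} with $A^{-1}\le\sqrt m/2^n\le A$, and put $\widetilde D_n=2\,\mathrm{Re}\,Z_n$. For large $X$, \eqref{mv} and \eqref{ram} give $\E(D_n-\widetilde D_n)^2\ll n/A^2$. So replacing $D_n$ by $\widetilde D_n$ costs $O(J^2/A)$. The constants in these two costs are absolute.

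By partial summation from \eqref{ram}, and since $\int_0^\infty t^{-3}\sin^4t\,dt=\log2$,
\begin{equation}\label{vn}
\begin{split}
\sigma_n^2:=2\sum_m|c_{n,m}|^2&=\frac{64\,n\log2}{\pi^2}\int_{1/A}^A\frac{\sin^4\pi t}{t^3}\,dt+O_A(1)\\
&=\big(64\log^22+O(A^{-2})\big)n+O_A(1).
\end{split}
\end{equation}
Here and below $m$ lies in the range of $Z_n$. We let $\epsilon\to0$ and $A\to\infty$ at the end. It is thus enough to prove, with constants depending on $\epsilon$ and $A$, that
\begin{equation}\label{goal}
\E\max_n\widetilde D_n^2\ll J^{3/2},\qquad\E\Big|\sum_n(\widetilde D_n^2-\sigma_n^2)\Big|\ll J^{7/4}.
\end{equation}

Put $Y=4^n/A^2$. Then $m\in[Y,A^4Y]$ and $|c_{n,m}|\ll r_2(m)Y^{-1/2}$. Moreover $Y^{3/2+\epsilon}\le X$ for large $X$. By Proposition \ref{P2},
\begin{equation}\label{off}
\sum_{\substack{|\phi(\m)|\le1/X\\ \m\text{ non-diagonal}}}\ \prod_{i\le4}|c_{n,m_i}|\ll Y^{-c+\delta}\ll1 .
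\end{equation}
Applying \eqref{mv} to $Z_n^2$, we obtain $\E^*\widetilde D_n^4\ll\sigma_n^4+1\ll J^2$. Since $\E\max\widetilde D_n^2\le(\sum\E\widetilde D_n^4)^{1/2}$, this proves the first bound in \eqref{goal}.

For the second bound let $R=\sqrt J$. Write $\widetilde D_n^2-\sigma_n^2=S_n^-+S_n^+$, where $S_n^-$ collects the frequencies $\nu$ with $0<|\nu|\le2^{n-R}$. These have the form $\sqrt m-\sqrt{m'}$ with $0<|m-m'|\ll2^{-R}Y$. By \eqref{mv}, \eqref{off} and \eqref{ram},
\[
\E^*(S_n^-)^2\ll1+\sum_m|c_{n,m}|^2\sum_{|m'-m|\ll2^{-R}Y}\frac{r_2^2(m')}{Y}\ll J(2^{-R}J+1)\ll J .
\]
Thus $\E|\sum S_n^-|\ll J^{3/2}$, and also $\E^*(S_n^+)^2\ll J^2$.

The frequencies of $S_n^+$ satisfy $2^{n-R}<|\nu|\le2^{n+1}A$. Hence $\E^*S_n^+S_{n'}^+=0$ when $|n-n'|>2R$ and $X$ is large. So $\E(\sum S_n^+)^2\ll RJ^3$, which completes the proof of \eqref{goal}.
\end{proof}

\section{Proof of the main results and corollary}
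We use the martingale central limit theorem in the following form.

\begin{thmm}[{\cite[Theorem 2.3]{Mc}}]
Let $(\zeta_{X,n})_n$ be finite martingale difference sequences. Suppose that, as $X\to\infty$, we have $\E\max_n\zeta_{X,n}^2\to0$ and $\sum_n\zeta_{X,n}^2\to\sigma^2>0$ in probability. Then $\sum_n\zeta_{X,n}$ converges in distribution to the centred Gaussian of variance $\sigma^2$.
\end{thmm}

\begin{proof}[Proof of Theorem 1 and Corollary 1]
Let $\omega$ have depth $L$, and put $J=[L/\log2]$. By condition (2) there is an integer $1\le H=o(J)$ with the following property: for every $x$ we have $2^{-n}\le\omega(x)\le2^{1-n}$ for some $n$ with $|n-J|\le H$. Recall that $\omega\ge X^{-1/3-o(1)}$. Proposition \ref{P1}, Lemma \ref{Lmax}, Doob's maximal inequality and \eqref{L2} give
\begin{align*}
\E\Big|\frac{\mathcal{E}(x;\omega)}{x^2\omega(x)}-M_J\Big|^2&\ll X^{-1}+\sum_{|n-J|\le H}\E E_n^2+\E\max_{|n-J|\le H}|M_n-M_J|^2\\
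&\ll HJ=o(L^2).
\end{align*}
Using \eqref{L2} and condition (2) again, we obtain
\begin{equation}\label{approx}
\E\Big|\mathcal{Z}(x;\omega)-\frac1{\sqrt{32}\,L}\sum_{n\le J}D_n\Big|^2\longrightarrow0 .
\end{equation}

By condition (3) and Proposition \ref{P3}, the differences $D_n/(\sqrt{32}\,L)$ satisfy the hypotheses of the quoted theorem with $\sigma^2=1$. The law of $x$ is within $O(1/X)$ of the uniform law on $[X,2X]$ in total variation. This proves \eqref{main}. Corollary 1 is the case $\omega(x)=x^{-\theta}$.

\textbf{(A)} Suppose this fails. Changing the sign of $\mathcal{F}$ if necessary, we find $\rho>0$ and a sequence $X\to\infty$ along which the event
\[
\int_y^{y+1}\mathcal{F}(\mathcal{Z}(t;\omega))\,dt>\int\mathcal{F}\,d\gamma+\rho
\]
has probability at least $\rho$. Condition on this event. It depends only on $y$, so $(M_n)$ remains a martingale. The expectations in \eqref{approx} and Proposition \ref{P3} grow by a factor of at most $1/\rho$. Hence the conditional law of $\mathcal{Z}(x;\omega)$ also tends to $\gamma$, a contradiction.

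\textbf{(B)} By \eqref{approx}, the orthogonality of the $D_n$ and Proposition \ref{P3}, we have $\E\mathcal{Z}^2\to1$. The density of $x$ equals $1/(X-1)$ on $[X+1,2X-1]$. The two end intervals are negligible, since $\mathcal{E}(x)\ll x^2\log x$ gives $\mathcal{Z}^2\le X^{2/3+o(1)}$. So \eqref{main} holds for $\mathcal{F}(t)=t^2$. Together with weak convergence, this makes $\mathcal{Z}^2$ uniformly integrable, and (B) follows.

\textbf{(C)} Let $J_i=[L_i/\log2]$ and $(t_1,\dots,t_k)\ne0$. By \eqref{approx}, the sum $\sum t_i\mathcal{Z}(x;\omega_i)$ is within $o(1)$ in $L^2$ of $\sum_n\zeta_n$, where
\[
\zeta_n=D_n\sum_{i:\,J_i\ge n}\frac{t_i}{\sqrt{32}\,L_i}\,.
\]
By Proposition \ref{P3}, $\E\max\zeta_n^2\to0$ and
\[
\sum_n\zeta_n^2=\sum_{i,j}\frac{t_it_j}{32L_iL_j}\sum_{n\le\min(J_i,J_j)}D_n^2\longrightarrow\sum_{i,j}t_it_j\frac{\min(\theta_i,\theta_j)^2}{\theta_i\theta_j}>0
\]
in probability. The quoted theorem and the Cram\'er--Wold device finish the proof.
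\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $x$ be uniform on $[X,2X]$. The even moments of $|\omega(x)\log\omega(x)|/\mathscr{M}_2^{1/2}$ converge. Along a subsequence this variable therefore converges, in distribution and with all its moments, to some $\xi\ge0$. Then $\xi Z$ has even moments $\mathfrak{m}_j$ and vanishing odd moments. By the uniqueness in Gath's theorem, its law is $\mu_\omega$.

For the example, let $\varphi$ be the $1$-periodic $C^2$ function equal to $t^3(\frac12-t)^3$ on $[0,\frac12]$ and to $0$ on $[\frac12,1]$. For large $x$ put
\[
\omega(x)=\ell^{-1}\varphi(\ell^2)+\ell^{-2},\qquad\ell=\log x,
\]
and extend $\omega$ to a positive $C^2$ function. Clearly $\omega$ and $\omega'$ tend to $0$.

The interval $[X,2X]$ splits into $O(\log X)$ pieces. On each of them $\omega=P(\ell)$ for a Laurent polynomial $P$ of bounded degree with lowest term $\ell^{-2}$. So $x\omega'=P'$ and $x^2\omega''=P''-P'$ are nonzero Laurent polynomials. Hence $\omega'$ and $\omega''$ have $O(\log X)$ zeros in $[X,2X]$.

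Uniformly on $[X,2X]$ we have
\[
|\omega(x)\log\omega(x)|=\big(\varphi(\ell^2)+o(1)\big)\frac{\log\log X}{\log X}\,.
\]
By the first derivative test, $\ell^2$ becomes equidistributed modulo $1$. Thus $\mathscr{M}_2=X^{o(1)}$ and $\mathscr{M}_j/\mathscr{M}_2^{j/2}\to(\|\varphi\|_j/\|\varphi\|_2)^j$ for even $j$. This gives $\mathfrak{m}_j^{1/j}\ll\sqrt j$, so $\omega\in\mathbf{\Omega}$. Here $\xi$ is distributed as $\varphi(t)/\|\varphi\|_2$ with $t$ uniform on $[0,1]$, and it vanishes with probability $\frac12$.
\end{proof}

\end{document}
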